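\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,eucal}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\BM}{\operatorname{BM}}

\begin{document}

\title[Gysin Coherence via the Chern Character]{Gysin Coherence of
Intersection Hirzebruch Classes via the Chern Character}
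\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{57R20, 55N33, 32S35, 32S60, 14C40}

\keywords{Gysin restriction, Characteristic Classes, Hodge modules,
Intersection Homology, Transversality}

\begin{abstract}
Banagl, Sch\"urmann and Wrazidlo proved that the Hodge-theoretic class
$IT_{1,\ast}$ is Gysin coherent with respect to Cohen-Macaulay subvarieties
of smooth complex varieties. We give a short proof, which applies to
arbitrary singularities. In the homology of an ambient manifold,
$IT_{y,\ast}$ is dual to the Hirzebruch class of that manifold times a
generating series for the Chern characters of the Hodge filtration. The
Hodge filtration commutes with transverse restriction, so the Gysin formula
follows from the naturality of the Chern character.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a direct proof that the intersection Hirzebruch class $IT_{1,\ast}$
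of Brasselet, Sch\"urmann and Yokura \cite{bsy} is a Gysin coherent
characteristic class. This is the main result of Banagl, Sch\"urmann and
Wrazidlo \cite[Theorem 7.4]{bsw}, who establish it for the family $\Xa_{CM}$
of inclusions of compact irreducible Cohen-Macaulay subvarieties in smooth
varieties.

Gysin coherence was introduced by Banagl and Wrazidlo \cite{bw} and is
reviewed in Section~\ref{sec.coherence}. Its essential requirement concerns a
compact subvariety $i\colon X\to W$ of a smooth variety and a smooth closed
subvariety $f\colon M\to W$ transverse to $X$. Let $\nu_f$ be the normal
bundle of $M$, and let $j\colon X\cap M\to M$ be the inclusion. The
requirement is that the topological Gysin map satisfy
\[
f^{!}_{\operatorname{top}}\, i_\ast IT_{1,\ast}(X)
 = L^\ast(\nu_f)\cap j_\ast IT_{1,\ast}(X\cap M).
\]
We prove the following statement as Theorem~\ref{thm.main}.

\begin{thm*}
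The assignments $\mathcal{L}^\ast(f)=L^\ast(\nu_f)$ and
$\mathcal{L}_\ast(i)=i_\ast IT_{1,\ast}(X)$ form a Gysin coherent
characteristic class with respect to the family $\Xa_0$ of all inclusions of
compact irreducible subvarieties in smooth varieties, and in particular with
respect to $\Xa_{CM}$.
\end{thm*}

The proof takes place in the ambient manifold. In Section~\ref{sec.ambient},
we rearrange the definition of $IT_{y,\ast}$ into the form
\[
i_\ast IT_{y,\ast}(X)=\bigl(T_y^\ast(TW)\cup s_y(X,W)\bigr)\cap[W].
\]
The series $s_y(X,W)$ records the Chern characters of the Hodge filtration
$F_p\Ma_X$ on the intersection cohomology $\Da_W$-module of $X$. In
Section~\ref{sec.transverse}, we deduce from the defining properties of Hodge
modules that $F_p\Ma_X$ restricts on $M$ to $F_p\Ma_{X\cap M}$, without higher
Tor sheaves. Hence $s_y(X,W)$ restricts to $s_y(X\cap M,M)$. The Gysin formula
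then follows in Section~\ref{sec.gysin} from the topological splitting
$TW|_M\cong\nu_f\oplus TM$. As in \cite{bsw}, the uniqueness theorem of
\cite{bw} turns Gysin coherence into a comparison with the
Goresky-MacPherson $L$-class (Corollary~\ref{cor.grass}).

\begin{cor*}
For an irreducible closed subvariety $X$ of a Grassmannian, the classes
$L_\ast(X)$ and $IT_{1,\ast}(X)$ have the same image in the homology of the
Grassmannian. They are equal if $X$ is a Schubert variety.
\end{cor*}

The proof in \cite{bsw} starts from Banagl's Verdier-Riemann-Roch formula
\cite[Theorem 6.30]{banagl} for the embedding $X\cap M\subset X$ of singular
spaces. That formula rests on deformation to the normal cone and on
Sch\"urmann's specialization theorem \cite{schspec}. To apply it, the authors
stratify a blow-up, compare the algebraic and topological Gysin maps of a
singular pair, and make $\oO_X$ Tor-independent of $\oO_M$ by a homological
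Kleiman-Bertini theorem. The last step is the source of the Cohen-Macaulay
hypothesis. None of these results is used below. The sheaves we restrict are
the $F_p\Ma_X$ rather than $\oO_X$, and for them Tor-independence is a
consequence of Whitney transversality.

In a recent preprint of some eighty pages, Tan \cite{tan} proves the
conjectured equality $IT_{1,\ast}=L_\ast$ for all compact pure-dimensional
varieties; see \cite{ams} for the cases known earlier. Combined with the Gysin
coherence of $L_\ast$ \cite[Section 9]{bw}, this also yields both statements
above. Our argument is independent of that work, and its contribution is the
short route to the theorem.

The ingredients have their own history. That the Hodge filtration commutes
with non-characteristic restriction is due to Saito \cite[\S 3.5]{saito88},
\cite[Lemma 2.25]{saito90}; see also Schnell \cite[Theorem 9.3]{schnell} and
the appendix of \cite{saito16}. We prove the case we need in full, following
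Saito's $V$-filtration argument. The $K$-theory class of the graded module of
a Hodge module was studied by Tanisaki \cite{tanisaki}. Dividing by the class
of the ambient tangent bundle is the familiar passage from Chern to Segre
classes, used for motivic Chern classes in \cite{frw}. The analogous
transversality formula for MacPherson's Chern class is due to Sch\"urmann
\cite{schtrans}. Fern\'andez de Bobadilla, Pallar\'es and Saito \cite{fps} use
transverse hypersurface sections to study the leading term of the difference
of two $L$-classes.

\textbf{Notation.}
Varieties are complex, reduced, quasiprojective and pure-dimensional.
Intersections carry the reduced structure and may be empty. Whitney
stratifications are complex algebraic. Homology and cohomology have rational
coefficients, and $H_c^\ast$ denotes cohomology with compact supports.

\section{Hirzebruch Classes in an Ambient Manifold}\label{sec.ambient}

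This section recalls the definition of $IT_{y,\ast}$ from \cite{bsy,schmsri}
and rewrites it in cohomological terms (Proposition~\ref{prop.ambient}).

Let $i\colon X\to W$ be a closed subvariety of dimension $d$ in a smooth
variety of dimension $n$. The pure Hodge module $IC^H_X$ is the intermediate
extension of $\rat^H_U[d]$ from any smooth dense open subset $U\subset X$. We
regard it as a Hodge module on $W$ supported in $X$, and write $(\Ma_X,F)$ for
its underlying filtered algebraic left $\Da_W$-module. The $F_p\Ma_X$ are
coherent $\oO_W$-modules that exhaust $\Ma_X$ and vanish for $p\ll0$. The
graded de Rham complex $\Gr^F_{-p}DR(\Ma_X)$ is $\oO_W$-linear, with the term
\begin{equation}\label{eq.dr}
\Omega^k_W\otimes\Gr^F_{k-p}\Ma_X\quad\text{in degree } k-n.
\end{equation}
Its cohomology sheaves are coherent $\oO_X$-modules, independent of the
embedding and zero for almost all $p$. Let
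$\tau_m\colon K_0(X)\to H^{\BM}_{2m}(X)$ be the components of the
Baum-Fulton-MacPherson transformation $\tau_\ast$, and put
$R=\rat[y^{\pm1},(1+y)^{-1}]$.

\begin{defn}\label{def.it}
The \emph{intersection Hirzebruch class} of $X$ is
\[
IT_{y,\ast}(X)=(-1)^d\sum_{m,p}\frac{(-y)^p}{(1+y)^m}\,
 \tau_m\bigl[\Gr^F_{-p}DR(\Ma_X)\bigr]\in H^{\BM}_{2\ast}(X)\otimes R.
\]
\end{defn}

The cohomological Hirzebruch class of a complex vector bundle $E$ with Chern
roots $a_l$ is
\[
T^\ast_y(E)=\prod_l Q_y(a_l),\qquad
Q_y(a)=\frac{a\,(1+ye^{-a(1+y)})}{1-e^{-a(1+y)}}\in 1+a\,\rat[y][[a]].
\]
Since $Q_1(a)=a/\tanh a$, we have $T^\ast_1=L^\ast$.

Let $\Fa$ be a coherent sheaf on $W$ with compact support. A finite locally
free resolution of $\Fa$ is a complex of vector bundles that is exact outside
a compact set, so it has a Chern character $\ch(\Fa)\in H^{2\ast}_c(W)$. This
class is additive in exact sequences. It is multiplicative for external
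products and for tensor products with vector bundles. If $X$ is compact and
$\Fa$ is an $\oO_X$-module, the construction of $\tau_\ast$ in
\cite[Chapter I]{bfm} says that
\begin{equation}\label{eq.bfm}
i_\ast\tau_\ast[\Fa]=\bigl(\td^\ast(TW)\cup\ch(\Fa)\bigr)\cap[W]\in H_\ast(W).
\end{equation}

We view $R$ as a subring of the field $\rat((y^{-1}))$ of formal Laurent
series. Let $\Psi$ be the operator, linear over this field, that multiplies
cohomology classes of degree $2m$ by $(1+y)^m$. It preserves products. For
compact $X$, set
\[
s_y(X,W)=(-1)^{n-d}\sum_q\Psi\ch\bigl(\Gr^F_q\Ma_X\bigr)\,(-y)^{-q}
 \in H^{2\ast}_c(W)\otimes\rat((y^{-1})).
\]

\begin{prop}\label{prop.ambient}
If $X$ is compact, then
\[
i_\ast IT_{y,\ast}(X)=\bigl(T^\ast_y(TW)\cup s_y(X,W)\bigr)\cap[W].
\]
\end{prop}

\begin{proof}
Let $a_1,\dots,a_n$ be the Chern roots of $TW$, so that
$\sum_k\ch(\Omega^k_W)y^k=\prod_l(1+ye^{-a_l})$. Substituting $q=k-p$ in
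\eqref{eq.dr} gives
\[
\sum_p\ch\bigl[\Gr^F_{-p}DR(\Ma_X)\bigr](-y)^p
=(-1)^n\prod_l(1+ye^{-a_l})\cdot\sum_q\ch\bigl(\Gr^F_q\Ma_X\bigr)(-y)^{-q}.
\]
Under Poincar\'e duality, multiplication by $(1+y)^{-m}$ on $H_{2m}(W)$
corresponds to $(1+y)^{-n}\Psi$. By \eqref{eq.bfm}, the class
$i_\ast IT_{y,\ast}(X)$ is therefore dual to the product of $s_y(X,W)$ with
\[
(1+y)^{-n}\,\Psi\prod_{l=1}^n\frac{a_l\,(1+ye^{-a_l})}{1-e^{-a_l}}
=T^\ast_y(TW).\qedhere
\]
\end{proof}

\begin{example}
As a check on signs and indices, let $X$ be a smooth divisor with class $x$ in
a compact $W$. Then $\Gr^F_q\Ma_X=\oO_X(qX)$ for $q\geq1$, with Chern
character $e^{qx}(1-e^{-x})$, and the other graded pieces vanish. Summing the
geometric series gives $s_y(X,W)=x/Q_y(x)$. The proposition thus returns the
expected class $i_\ast(T^\ast_y(TX)\cap[X])$.
\end{example}

\section{Hodge Filtrations and Transversality}\label{sec.transverse}

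We first list the standard facts to be used. We then restrict the Hodge
filtration to a transverse hypersurface (Lemma~\ref{lem.hyper}) and iterate
(Proposition~\ref{prop.restrict}). In this section, $X$ need not be compact.

\subsection{Background on Hodge Modules}

The functor $\operatorname{rat}$ from mixed Hodge modules to perverse sheaves
is exact and faithful. On derived categories, it commutes with pullbacks and
external products \cite[\S 4]{saito90}. This gives the usual way to recognize
$IC^H_X$.

\begin{lemma}\label{lem.ic}
Fix a Whitney stratification of $X$, and let $U$ be the union of the strata of
dimension $d=\dim X$. An object $A\in D^bMHM(X)$ is isomorphic to $IC^H_X$ if
and only if
\begin{enumerate}
\item[(a)] $A|_U\cong\rat^H_U[d]$,
\item[(b)] on each stratum $S\not\subset U$, the cohomology sheaves of
$\operatorname{rat}A$ vanish in degrees $\geq-\dim S$, and
\item[(c)] $\operatorname{rat}A$ is isomorphic to its Verdier dual.
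\end{enumerate}
\end{lemma}

\begin{proof}
On underlying complexes, these conditions characterize the intersection
complex $IC_X$ \cite[\S 2.1]{bbd}, since duality turns (b) into the costalk
condition. If they hold, then exactness and faithfulness of
$\operatorname{rat}$ show that $A$ lies in $MHM(X)$ and has no nonzero
subobject or quotient supported in $X\setminus U$. So $A$ is the intermediate
extension of $A|_U$.
\end{proof}

Suppose now that $t$ belongs to a system of algebraic (\'etale) coordinates on
$W$, and let $h\colon H=\{t=0\}\to W$ be the inclusion. Let $A$ be a pure
Hodge module on $W$ with filtered left $\Da_W$-module $(\Ma,F)$. The
Kashiwara-Malgrange filtration $V^\alpha\Ma$ along $H$ is decreasing,
exhaustive and discretely indexed by $\rat$, with $t\partial_t-\alpha$
nilpotent on $\Gr_V^\alpha\Ma=V^\alpha\Ma/V^{>\alpha}\Ma$. It has the
following properties.
\begin{enumerate}
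\item[(V1)] The map $\partial_t\colon\Gr_V^\alpha\Ma\to\Gr_V^{\alpha-1}\Ma$ is
bijective for $\alpha\neq0$. The $\Da_H$-module
$\bigoplus_{-1\leq\alpha<0}\Gr_V^\alpha\Ma$ corresponds to the perverse sheaf
of vanishing cycles $\varphi_t(\operatorname{rat}A)$.
\item[(V2)] The map
$t\colon F_p\Ma\cap V^\alpha\Ma\to F_p\Ma\cap V^{\alpha+1}\Ma$ is bijective for
$\alpha>-1$ and all $p$.
\item[(V3)] The unipotent nearby cycles $\psi_{t,1}A$ have the underlying
module $\Gr_V^0\Ma$, with the filtration induced by $F$. The object
$h^\ast A[-1]$ is represented by the complex $\psi_{t,1}A\to\varphi_{t,1}A$ in
degrees $0$ and $1$.
\end{enumerate}
These statements involve no transversality. Property (V1) is the
Kashiwara-Malgrange description of vanishing cycles
\cite[\S\S 3.1, 3.4]{saito88}. Property (V2) is part of the definition of a
Hodge module \cite[3.2.1, 5.1.6]{saito88}. Property (V3) is the definition of
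nearby cycles and the description of $h^\ast$ in terms of them
\cite[5.1.3]{saito88}, \cite[2.24]{saito90}. For left modules there is no
shift of $F$ in (V3); see \cite[1.4, 2.4(ii)]{saito13}.

From the topology of constructible sheaves, we need one more fact.
\begin{enumerate}
\item[(T)] If a complex $K$ on $X$ is constructible for a Whitney
stratification whose strata are transverse to $H$, then $\varphi_tK=0$
\cite[Proposition 4.2.8]{dimca}. The canonical and variation triangles then
give $h^\ast K[-1]\cong h^!K[1]$.
\end{enumerate}
This applies to $IC_X$, which is constructible for every Whitney
stratification of $X$ \cite{gm}.

\subsection{Restriction to a Transverse Submanifold}

Call a smooth closed subvariety $M\subset W$ of codimension $c$
\emph{transverse to $X$} if it is transverse to all strata $S$ of some Whitney
stratification of $X$. The components of the sets $S\cap M$ then have
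dimension $\dim S-c$ and form a Whitney stratification of $X\cap M$. As $W$ is
smooth, no irreducible component of $X\cap M$ has dimension less than $d-c$.
So $X\cap M$ has pure dimension $d-c$. We always form $\Ma_{X\cap M}$ in the
ambient variety $M$.

\begin{lemma}\label{lem.hyper}
Suppose that $H=\{t=0\}$ is transverse to $X$. Then $t$ is injective on
$\Ma_X$, and $F_p\Ma_X\cap t\Ma_X=tF_p\Ma_X$ for all $p$. With the quotient
filtration, $\Ma_X/t\Ma_X$ is isomorphic to $\Ma_{X\cap H}$ as a filtered
$\Da_H$-module.
\end{lemma}

\begin{proof}
Intersecting with $H$ lowers the dimension of each stratum by one. Hence
$h^\ast IC^H_X[-1]$ inherits conditions (a) and (b) of Lemma~\ref{lem.ic} from
$IC^H_X$. It satisfies (c) by (T), because the dual of $h^\ast IC_X[-1]$ is
$h^!IC_X[1]$. The vanishing cycles are zero by (T), so (V3) gives
\begin{equation}\label{eq.psi}
IC^H_{X\cap H}\cong h^\ast IC^H_X[-1]\cong\psi_{t,1}IC^H_X.
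\end{equation}
By (T) and (V1), $\Gr_V^\alpha\Ma_X$ vanishes for $-1\leq\alpha<0$, and
therefore for all $\alpha\notin\{0,1,2,\dots\}$. Thus $V^0\Ma_X=\Ma_X$ and
$V^{>0}\Ma_X=V^1\Ma_X$. For $\alpha=0$, property (V2) now says that
\[
t\colon F_p\Ma_X\longrightarrow F_p\Ma_X\cap V^1\Ma_X
\]
is bijective. Taking the union over $p$ shows that $t$ is injective on $\Ma_X$
with image $V^1\Ma_X$, and the first two claims follow. We also obtain
$\Gr_V^0\Ma_X=\Ma_X/t\Ma_X$, so the last claim follows from \eqref{eq.psi} and
(V3).
\end{proof}

\begin{prop}\label{prop.restrict}
Let $f\colon M\to W$ be a smooth closed subvariety transverse to $X$, and put
$Y=X\cap M$. Then, for every $p$,
\[
f^\ast F_p\Ma_X\cong F_p\Ma_Y,\qquad
\operatorname{Tor}_k^{\oO_W}(\oO_M,F_p\Ma_X)=0\quad(k>0),
\]
where $f^\ast$ is the pullback of $\oO$-modules.
\end{prop}

\begin{proof}
Filter the $\Da_M$-module $f^\ast\Ma_X$ by the images of the sheaves
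$f^\ast F_p\Ma_X$. We first work in a Zariski neighborhood of a point of $M$,
with coordinates such that $M=\{t_1=\dots=t_c=0\}$. The set of points at which
$H=\{t_1=0\}$ fails to be transverse to the strata of $X$ is disjoint from
$M$. It is constructible, and closed by Whitney's condition A, so it is
Zariski closed and we may remove it. Inside $H$, the submanifold $M$ is
transverse to $X\cap H$, because at points of $S\cap M$ we have
\[
TM+(TS\cap TH)=(TM+TS)\cap TH=TH.
\]
We can therefore apply Lemma~\ref{lem.hyper} to $t_1,\dots,t_c$ in turn. It
shows that each $t_l$ is injective on
$F_p\Ma_X/(t_1,\dots,t_{l-1})F_p\Ma_X$, so the Koszul complex gives the
vanishing of the Tor sheaves. It also shows that $f^\ast F_p\Ma_X$ injects
into $f^\ast\Ma_X$, and that the filtered $\Da_M$-modules $f^\ast\Ma_X$ and
$\Ma_Y$ are isomorphic Zariski locally on $M$.

It remains to glue these isomorphisms. The filtered module $\Ma_Y$ is the
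direct sum of the $\Ma_{Y_b}$, where $Y_b$ runs through the irreducible
components of $Y$. On any Zariski open subset of $M$, the nonzero summands are
simple holonomic modules with distinct supports. An automorphism of their sum
thus multiplies each of them by a constant. Hence the local isomorphisms
differ by a \v{C}ech $1$-cocycle with values in $\prod_b\cplx^\times_{Y_b}$. A
constant sheaf on an irreducible space is flasque, so this cocycle is a
coboundary. After rescaling on each summand, which preserves $F$, the local
isomorphisms agree on overlaps.
\end{proof}

\section{Topological Gysin Restriction of $IT_{y,\ast}$}\label{sec.gysin}

We now combine Propositions~\ref{prop.ambient} and~\ref{prop.restrict}. For a
smooth closed subvariety $f\colon M\to W$ of codimension $c$, the Gysin map
$f^!_{\operatorname{top}}\colon H_\ast(W)\to H_{\ast-2c}(M)$ is given by cap
product with the Thom class $u\in H^{2c}(W,W\setminus M)$. Since
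$u\cap[W]=[M]$, it is Poincar\'e dual to restriction:
\begin{equation}\label{eq.pd}
f^!_{\operatorname{top}}(a\cap[W])=f^\ast a\cap[M],
\qquad a\in H^{2\ast}_c(W).
\end{equation}

\begin{thm}\label{thm.gysin}
Let $i\colon X\to W$ be a compact subvariety of a smooth variety, let
$f\colon M\to W$ be a smooth closed subvariety transverse to $X$, and let
$j\colon Y=X\cap M\to M$ be the inclusion. Then
\[
f^!_{\operatorname{top}}\,i_\ast IT_{y,\ast}(X)
=T^\ast_y(\nu_f)\cap j_\ast IT_{y,\ast}(Y)
\quad\text{in } H_\ast(M)\otimes R.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop.restrict}, a locally free resolution of $F_p\Ma_X$
restricts on $M$ to a locally free resolution of $F_p\Ma_Y$. So
$f^\ast\ch(F_p\Ma_X)=\ch(F_p\Ma_Y)$, and by additivity the same holds for the
graded pieces. The codimension of $Y$ in $M$ equals that of $X$ in $W$, whence
$f^\ast s_y(X,W)=s_y(Y,M)$. Proposition~\ref{prop.ambient} and \eqref{eq.pd}
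now give
\begin{align*}
f^!_{\operatorname{top}}\,i_\ast IT_{y,\ast}(X)
&=\bigl(T^\ast_y(TW|_M)\cup f^\ast s_y(X,W)\bigr)\cap[M]\\
&=\bigl(T^\ast_y(\nu_f)\cup T^\ast_y(TM)\cup s_y(Y,M)\bigr)\cap[M]\\
&=T^\ast_y(\nu_f)\cap j_\ast IT_{y,\ast}(Y).
\end{align*}
This computation takes place over $\rat((y^{-1}))$. Its two ends have
coefficients in the subring $R$, so they agree there.
\end{proof}

\section{Gysin Coherence of the Class $IT_{1,\ast}$}\label{sec.coherence}

In this section, we state the axioms of \cite{bw}, in the form used in
\cite[Section 6]{bsw}, and verify them for $IT_{1,\ast}$. As before,
$i\colon X\to W$ denotes the inclusion of a compact subvariety in a smooth
variety, and $f\colon M\to W$ that of a smooth closed subvariety.

Let $\Xa$ be a family of inclusions $i$ with $X$ irreducible. It is required
to contain the inclusions of Schubert varieties in Grassmannians, and to be
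stable under products, ambient isomorphisms and enlargement of the ambient
variety. Both $\Xa_0$ and $\Xa_{CM}$ are such families. A notion of
\emph{$\Xa$-transversality} is a symmetric relation on the irreducible closed
subvarieties of each smooth variety, subject to three conditions.
\begin{itemize}
\item Related subvarieties intersect properly.
\item If $X\to G$ and $X'\to G$ lie in $\Xa$, where $G=G_k(\cplx^N)$, then $X$
is related to $gX'$ for all $g$ in a dense open subset of $GL_N(\cplx)$.
\item Related subvarieties remain related in any Zariski open subset that
meets both.
\end{itemize}

\begin{defn}\label{def.coherent}
Suppose given classes $c\ell^\ast(f)\in H^\ast(M)$ with degree zero component
$1$, and classes $c\ell_\ast(i)\in H_{\leq2d}(W)$ with degree $2d$ component
$i_\ast[X]$, where $d=\dim X$. They form a \emph{Gysin coherent characteristic
class with respect to $\Xa$} if the following hold.
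\begin{enumerate}
\item $c\ell_\ast(i\times i')=c\ell_\ast(i)\times c\ell_\ast(i')$.
\item The classes $c\ell^\ast(f)$ and $c\ell_\ast(i)$ are preserved by
isomorphisms of the pairs $(W,M)$ and $(W,X)$, respectively.
\item If $i=f\circ i^M$ for an inclusion $i^M\colon X\to M$, then
$f_\ast c\ell_\ast(i^M)=c\ell_\ast(i)$.
\item For some notion of $\Xa$-transversality,
\[
f^!_{\operatorname{top}}c\ell_\ast(i)
=c\ell^\ast(f)\cap c\ell_\ast(X\cap M\to M)
\]
whenever $i\in\Xa$ and $M$ is irreducible and $\Xa$-transverse to $X$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm.main}
For every family $\Xa$ as above, the classes
$\mathcal{L}^\ast(f)=L^\ast(\nu_f)$ and
$\mathcal{L}_\ast(i)=i_\ast IT_{1,\ast}(X)$ form a Gysin coherent
characteristic class with respect to $\Xa$.
\end{thm}

\begin{proof}
The class $L^\ast(\nu_f)$ begins with $1$. For the top component of
$IT_{1,\ast}(X)$, we argue as in \cite[Remark 7.3]{bsw}.
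Definition~\ref{def.it} is compatible with restriction to the smooth locus
$U\subset X$, where it gives $T^\ast_y(TU)\cap[U]$, with top component $[U]$.
The restriction $H_{2d}(X)\to H^{\BM}_{2d}(U)$ is injective since
$\dim(X\setminus U)<d$. So the top component of $IT_{1,\ast}(X)$ is $[X]$.

For axiom (1), the module $IC^H_X\boxtimes IC^H_{X'}$ satisfies the conditions
of Lemma~\ref{lem.ic} for the product stratification, because stalk degrees
add and duality commutes with $\boxtimes$. It is therefore
$IC^H_{X\times X'}$. An external product carries the product filtration, so
\[
\Gr^F_q\Ma_{X\times X'}\cong
\bigoplus_{a+b=q}\Gr^F_a\Ma_X\boxtimes\Gr^F_b\Ma_{X'}.
\]
Hence $s_y(X\times X',W\times W')=s_y(X,W)\times s_y(X',W')$. By
Proposition~\ref{prop.ambient}, the classes $i_\ast IT_{y,\ast}(X)$ are
multiplicative. This is an identity over $R$, so we may set $y=1$.

Axioms (2) and (3) hold because $L^\ast$ is natural, $IT_{1,\ast}(X)$ is
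intrinsic to the variety $X$, and homology is a functor.

For axiom (4), call $Z,Z'\subset W$ related if they admit Whitney
stratifications for which each stratum of $Z$ is transverse to each stratum of
$Z'$. This relation is symmetric and passes to open subsets. Transversality of
the strata bounds $\dim(Z\cap Z')$ above by $\dim Z+\dim Z'-\dim W$.
Smoothness of $W$ bounds the dimension of every component below by the same
number, so the intersection is proper. By Kleiman's theorem \cite{kleiman},
for smooth locally closed subvarieties $S,S'$ of a Grassmannian, $S$ is
transverse to $gS'$ for all $g$ in a dense Zariski open subset of
$GL_N(\cplx)$. Applying this to the finitely many pairs of strata shows that
the relation is a notion of $\Xa$-transversality. If a smooth $M$ is related
to $X$, then $M$ itself is transverse to the strata of $X$. The required
formula is now Theorem~\ref{thm.gysin} at $y=1$.
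\end{proof}

The relation chosen in \cite{bsw} asks for generic transversality and
Tor-independence in addition to Whitney transversality. The formula in axiom
(4) has therefore been proved for that relation as well.

\begin{cor}\label{cor.grass}
If $i\colon X\to G$ is an irreducible closed subvariety of a Grassmannian,
then $i_\ast L_\ast(X)=i_\ast IT_{1,\ast}(X)$. If $X$ is a Schubert variety,
then $L_\ast(X)=IT_{1,\ast}(X)$.
\end{cor}

\begin{proof}
We follow the deduction in \cite{bsw}. By \cite[Theorem 6.4]{bw}, two Gysin
coherent classes with respect to $\Xa_0$ agree on irreducible subvarieties of
Grassmannians if they have the same $c\ell^\ast$ and the same genus, that is,
the same augmentation of $c\ell_\ast$. The pair
$(L^\ast(\nu_f),i_\ast L_\ast(X))$ is Gysin coherent with respect to $\Xa_0$
by \cite[Section 9]{bw}. Its genus is the signature, which equals the degree
of $IT_{1,\ast}(X)$ by the Hodge index theorem for the intersection cohomology
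of projective varieties \cite[Section 3.6]{mss}. So Theorem~\ref{thm.main}
gives the first claim. For a Schubert variety, $i_\ast$ is injective.
\end{proof}

\end{document}
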